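# A short proof of the mean curvature asymptotics for the Robin $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík and Pankrashkin found the first two terms of the principal Robin eigenvalue of the $p$-Laplacian for a large boundary parameter, on $C^{1,1}$ domains that may be unbounded. We prove their theorem, under the same hypotheses, from one integration by parts along the normals. Young's inequality then gives the lower bound, and the continuous differentiability of $\xi\mapsto|\xi|^p$ gives the upper bound. The lower bound is explicit and holds for every positive value of the parameter.

## 1. Introduction

Let $\Omega\subset\mathbb R^\nu$, $\nu\ge2$, be a domain with boundary $S\neq\emptyset$, outer unit normal $n$ and surface measure $\sigma$. Put
$$d(x)=\operatorname{dist}(x,S),\qquad \Omega_\delta=\{x\in\Omega: d(x)<\delta\}.$$
Following [KP], we call $\Omega$ *admissible* if:

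1. $\Omega$ is a $C^{1,1}$ domain, so that $S$ is locally the graph of a function with Lipschitz gradient;
2. the principal curvatures $\kappa_1,\dots,\kappa_{\nu-1}$ (the eigenvalues of $dn$, defined almost everywhere) are essentially bounded;
3. for some $\delta>0$, the map $\Phi(s,t)=s-tn(s)$ is a bijection from $S\times(0,\delta)$ onto $\Omega_\delta$.

Let $H_{\max}$ be the essential supremum of the mean curvature $H=\frac1{\nu-1}\sum_j\kappa_j$. For $1<p<\infty$ and $\alpha>0$, let
$$
\Lambda(\alpha)=\inf_{0\ne u\in W^{1,p}(\Omega)}
\frac{\int_\Omega|\nabla u|^p\,dx-\alpha\int_S|u|^p\,d\sigma}{\int_\Omega|u|^p\,dx}.
$$

**Theorem** ([KP, Theorem 1.1]). *For every admissible $\Omega$ and every $p\in(1,\infty)$,*
$$
\Lambda(\alpha)=-(p-1)\alpha^{\frac p{p-1}}-(\nu-1)H_{\max}\,\alpha+o(\alpha),\qquad\alpha\to+\infty. \tag{1}
$$

The boundary need not be compact. Neither $H_{\max}$ nor the infimum need be attained.

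### Previous results

For $p=2$, the leading term on bounded $C^1$ domains is due to Lou and Zhu [LZ]. On smoother domains, the second term was found by Pankrashkin [P1] and Exner, Minakov and Parnovski [EMP] in the plane, and by Pankrashkin and Popoff [PP1, PP2] in all dimensions.

Short arguments are known for weaker statements. Pankrashkin [P2] obtained the leading term for all $p$ on bounded $C^1$ domains. For $p=2$ and bounded $C^2$ domains, Bögli, Kennedy and Lang [BKL] used a trace inequality to show that $\Lambda(\alpha)\ge-\alpha^2-C_\Omega\alpha$ for all $\alpha>0$, with $C_\Omega$ related to the maximal mean curvature.

To my knowledge, [KP] contains the only earlier proof of the full theorem. It is also the reference given in the recent paper [BDM]. That proof has three parts:

- Dirichlet–Neumann bracketing reduces the problem to a collar of the boundary.
- The lower bound uses minimizers of weighted one-dimensional problems, their Euler–Lagrange equations, and Agmon estimates.
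- The upper bound uses Lebesgue density points and the radial monotonicity of Dirichlet $p$-eigenfunctions of balls. It treats $p\le2$ and $p>2$ separately.

### What is new

The main contribution is the proof in Sections 2–4, which needs none of these steps. Beyond basic real analysis, it uses only the area formula and the standard density and local trace theorems for $W^{1,p}$.

The proof also gives a stronger lower bound. Take $\delta$ as in condition 3, small enough that $|\kappa_j|\le1/(2\delta)$ almost everywhere for all $j$. Then, **for every $\alpha>0$**,
$$
\Lambda(\alpha)\ \ge\ -(p-1)\alpha^{\frac p{p-1}}-(\nu-1)H_{\max}\,\alpha-\frac{(\nu+1)^2}{4(p-1)\delta^2}\,\alpha^{\frac{p-2}{p-1}}. \tag{2}
$$
The lower bound in [KP, Section 5] holds for large $\alpha$ and has error $O(\alpha^{\frac{p-2}{p-1}}\log\alpha)$.

Section 5 is not needed for the theorem. It improves the remainder estimates of [KP] for smoother domains when $p<2$.

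The ingredients are classical. Proving a trace inequality by the divergence theorem and Young's inequality is standard; see [G, Theorem 1.5.1.10] and compare [BKL, P2]. Giorgi and Smits [GS] combined the divergence theorem with an exponential test function. Test functions with an exponential normal profile are used in [PP1, PP2, KP]. Two observations make these tools sufficient for the sharp second term:

- A *quadratic* cutoff leaves enough energy unused to absorb all the errors pointwise. This replaces the decay estimates.
- For $u=ve^{-\beta d}$ with $v$ fixed, the loss in Young's inequality is, up to the exponential weight, a difference quotient minus its limit. This treats all $p$ at once.

## 2. Set-up

### Normalization

Write
$$M=\sum_j\kappa_j,\qquad m=\operatorname{ess\,sup}M=(\nu-1)H_{\max},\qquad \beta=\alpha^{1/(p-1)},$$
and set
$$
Y(u)=\beta^{1-p}|\nabla u|^p+(p-1)\beta|u|^p,\qquad
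E(u)=\int_\Omega Y(u)\,dx-\int_S|u|^p\,d\sigma .
$$
Then
$$
\mu(\beta):=\frac{\Lambda(\alpha)+(p-1)\alpha^{p/(p-1)}}{\alpha}=\inf_{u\neq0}\frac{E(u)}{\int_\Omega|u|^p\,dx},
$$
and (1) says that $\mu(\beta)\to-m$ as $\beta\to\infty$. Young's inequality gives
$$
\big|\nabla|u|^p\big|=p|u|^{p-1}|\nabla u|\le Y(u). \tag{3}
$$

### Normal coordinates

If $s\in S$ is a nearest boundary point to $x\in\Omega_\delta$, then $x=\Phi(s,d(x))$. Since $\Phi$ is injective, it follows that $d(\Phi(s,t))=t$. Condition 3 is therefore preserved when $\delta$ is decreased, and we fix $\delta$ so that $|\kappa_j|\le1/(2\delta)$ almost everywhere.

We identify $x\in\Omega_\delta$ with $(s,t)=\Phi^{-1}(x)$. In particular, $n=n(s)$ and $M=M(s)$ become functions on $\Omega_\delta$. The function $d$ is $1$-Lipschitz and grows at unit rate in the direction $-n$, so $\nabla d=-n$ almost everywhere in $\Omega_\delta$.

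The map $\Phi$ is injective and locally Lipschitz. Its differential acts as $I-t\,dn$ on $T_sS$ and sends $\partial_t$ to $-n$. The change of variables formula for injective Lipschitz maps (the area formula [EG, Section 3.3]), applied in charts of $S$, gives for integrable $g$
$$
\int_{\Omega_\delta}g\,dx=\int_S\int_0^\delta g\,J\,dt\,d\sigma,\qquad J(s,t)=\prod_j\big(1-t\kappa_j(s)\big). \tag{4}
$$
Each factor of $J$ lies in $[\frac12,\frac32]$, so null sets in $x$ and in $(s,t)$ correspond. Put
$$
h=-\frac{\partial_tJ}{J}=\sum_j\frac{\kappa_j}{1-t\kappa_j}=M+\sum_j\frac{t\kappa_j^2}{1-t\kappa_j}.
$$
By the choice of $\delta$, almost everywhere,
$$
|M|\le\frac{\nu-1}{2\delta},\qquad 0\le h-M\le\frac{\nu-1}{2\delta}\cdot\frac t\delta . \tag{5}
$$

### The identity

Let $f$ be a compactly supported Lipschitz function on $\mathbb R^\nu$ that vanishes where $d\ge\delta$. Then
$$
\boxed{\ \int_Sf\,d\sigma=\int_{\Omega_\delta}\big(n\cdot\nabla f+hf\big)\,dx.\ } \tag{6}
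$$
Indeed, $fJ$ is Lipschitz in $t$, equals $f(s)$ at $t=0$, and vanishes at $t=\delta$. Moreover, $-\partial_t(fJ)=(n\cdot\nabla f+hf)J$ almost everywhere. Integrating over $S\times(0,\delta)$ and using (4) gives (6).

## 3. The lower bound

Let $u\in C_c^\infty(\mathbb R^\nu)$ and $r=\min\{d/\delta,1\}$. Apply (6) to $f=(1-r^2)|u|^p$. Since $n\cdot\nabla r=-1/\delta$ in $\Omega_\delta$, inequality (3) gives
$$
\int_S|u|^p\,d\sigma\le\int_{\Omega_\delta}\Big\{(1-r^2)\,Y(u)+\Big[(1-r^2)h+\frac{2r}\delta\Big]|u|^p\Big\}\,dx .
$$
Put $c=(\nu+1)/\delta$. By (5), the square bracket is at most
$$
M+r^2|M|+(h-M)+\frac{2r}{\delta}\le m+cr .
$$
On $\Omega\setminus\Omega_\delta$ we have $r=1$, and $m+c\ge0$ by (5). We may therefore extend the integral to all of $\Omega$:
$$
\int_S|u|^p\,d\sigma\le\int_\Omega\Big\{(1-r^2)\,Y(u)+(m+cr)|u|^p\Big\}\,dx. \tag{7}
$$

Inequality (7) extends to every $u\in W^{1,p}(\Omega)$. Restrictions of $C_c^\infty(\mathbb R^\nu)$ functions are dense in $W^{1,p}(\Omega)$ for any domain, bounded or not, that lies locally on one side of a continuous graph [AF, Theorem 3.22]. Along an approximating sequence, the right side of (7) converges and the traces converge in $L^p_{\rm loc}(S)$. Fatou's lemma then applies to the left side.

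Since $Y(u)\ge(p-1)\beta|u|^p$, inequality (7) yields
$$
E(u)\ge\int_\Omega\big[(p-1)\beta r^2-cr-m\big]\,|u|^p\,dx .
$$
Minimizing the quadratic in $r$, we obtain
$$
\mu(\beta)\ge-m-\frac{c^2}{4(p-1)\beta}\qquad\text{for all }\beta>0. \tag{8}
$$
This is (2).

## 4. The upper bound

Fix a Lipschitz function $v\ge0$ on $\mathbb R^\nu$ that has compact support in $\{d<\delta\}$ and does not vanish identically on $S$. Take $u=ve^{-\beta d}\in W^{1,p}(\Omega)$. Almost everywhere in $\Omega_\delta$ we have $\nabla u=\beta e^{-\beta d}(vn+\beta^{-1}\nabla v)$, and hence
$$
Y(u)-n\cdot\nabla (u^p)=R_\beta\,e^{-p\beta d},
$$
where
$$
R_\beta=\beta\Big(|vn+\beta^{-1}\nabla v|^p-|vn|^p\Big)-pv^{p-1}n\cdot\nabla v .
$$

The function $R_\beta$ is a difference quotient of $F(\xi)=|\xi|^p$ at $vn$ in the direction $\nabla v$, minus the corresponding derivative. Since $p>1$, the gradient $\nabla F$ is uniformly continuous on bounded sets. As $v$ and $\nabla v$ are bounded, $\|R_\beta\|_{L^\infty}\to0$ as $\beta\to\infty$.

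Identity (6) with $f=u^p$ now gives
$$
\mu(\beta)\le\frac{E(u)}{\int_\Omega u^p\,dx}
=\frac{\int_{\Omega_\delta}(R_\beta-hv^p)\,e^{-p\beta d}\,dx}{\int_{\Omega_\delta}v^p\,e^{-p\beta d}\,dx}. \tag{9}
$$
Write both integrals using (4), substitute $t=\tau/(p\beta)$, and cancel the common factor $1/(p\beta)$. For large $\beta$, the integrands are bounded by a constant times $e^{-\tau}$, and they vanish for $s$ outside a fixed compact subset of $S$. Also $J\to1$, $h\to M(s)$ and $v\to v(s)$ as $t\to0$. Dominated convergence gives
$$
\limsup_{\beta\to\infty}\mu(\beta)\le-\frac{\int_SMv^p\,d\sigma}{\int_Sv^p\,d\sigma}. \tag{10}
$$

Let $\varepsilon>0$. By inner regularity of $\sigma$, there is a compact set $K\subset S$ of positive measure on which $M>m-\varepsilon$. Use (10) with
$$v=\big(1-\operatorname{dist}(\cdot,K)/\rho\big)_+,\qquad 0<\rho<\delta.$$
As $\rho\downarrow0$, these functions decrease to the indicator function of $K$. Therefore
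$$
\limsup_{\beta\to\infty}\mu(\beta)\le-\frac1{\sigma(K)}\int_KM\,d\sigma\le-m+\varepsilon .
$$
Since $\varepsilon$ is arbitrary, this and (8) show that $\mu(\beta)\to-m$. The theorem is proved. $\qquad\blacksquare$

## 5. Complement: the size of the remainder

For $p=2$, the order of the last term in (2) cannot be improved. On the unit ball of $\mathbb R^3$, the ground state is $\sinh(k|x|)/|x|$ with $k\coth k=\alpha+1$. Thus $\Lambda(\alpha)=-k^2=-\alpha^2-2\alpha-1+o(1)$.

Letting $v$ depend on $\beta$ in (9) gives a rate in the upper bound as well.

**Proposition.** *Let $\Omega$ be admissible. Suppose there are $s_0\in S$ and $A,\gamma>0$ such that $M(s)\ge m-A|s-s_0|^\gamma$ for almost every $s\in S$ near $s_0$. Then the remainder in (1) is $O(\alpha^{1-\theta})$, where*
$$\theta=\frac{\gamma}{(\gamma+2)(p-1)}.$$

If $H_{\max}$ is attained, one may take $\gamma=1$ for a $C^3$ boundary and $\gamma=2$ for a $C^4$ boundary. This gives $\theta=\frac1{3(p-1)}$ and $\theta=\frac1{2(p-1)}$ respectively. For $p\ge2$ these are the exponents of [KP, Proposition C.1]. For $1<p<2$ they are strictly larger than the exponents $\frac1{p+1}$ and $\frac2{p+2}$ obtained there.

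*Proof.* Let $\rho=\beta^{-1/(\gamma+2)}$. By (8), it suffices to show that $\mu(\beta)\le-m+C\rho^\gamma$ for large $\beta$, where $C$ denotes constants independent of $\beta$. We may assume $4/\beta\le\rho<\delta$. In (9), take $v=w^2$ with $w=(1-|x-s_0|/\rho)_+$, and let $B=\{x\in\Omega:|x-s_0|<\rho\}$.

For vectors $a\neq0$ and $b$,
$$
F(a+b)-F(a)-\nabla F(a)\cdot b\le C(|a|+|b|)^{p-2}|b|^2 .
$$
To see this, assume by homogeneity that $|a|+|b|=1$. If $|b|\ge\frac13$, the claim holds because the left side is bounded. If $|b|<\frac13$, the segment from $a$ to $a+b$ lies in $\{\frac13\le|\xi|\le1\}$, and Taylor's formula applies.

On $B$, take $a=vn$ and $b=\beta^{-1}\nabla v$, so that $|a|=w^2$ and $|b|=2w/(\beta\rho)\le1$. The quantity $(|a|+|b|)^{p-2}w^2$ is at most $2^{p-2}$ if $p\ge2$, and at most $w^{2p-2}\le1$ if $p<2$. Hence
$$R_\beta\le C\beta^{-1}\rho^{-2}=C\rho^\gamma\quad\text{on }B,$$
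while $R_\beta=0$ almost everywhere outside $B$.

Points $(s,t)$ of $B$ satisfy $t<\rho$ and $|s-s_0|<2\rho$. By (5) and the hypothesis, $h\ge M\ge m-C\rho^\gamma$ on $B$. Also, $v\ge\frac14$ when $|s-s_0|\le\rho/4$ and $t\le1/\beta$. Since $\sigma(\{s\in S:|s-s_0|<\rho\})$ is comparable to $\rho^{\nu-1}$ for small $\rho$, formula (4) gives
$$
\int_Be^{-p\beta d}\,dx\le \frac{C\rho^{\nu-1}}{\beta},\qquad
\int_Bv^pe^{-p\beta d}\,dx\ge\frac{\rho^{\nu-1}}{C\beta}.
$$
Inserting these bounds into (9) yields $\mu(\beta)\le-m+C\rho^\gamma$. $\qquad\blacksquare$
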